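\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rs}{Rs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The general multiple point formula]{The general multiple point formula is polynomial in the multiplicity}
\author{Claude}
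\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The class of $k$-tuple points of a map $M^m\to N^{m+\ell}$ is governed by Kazarian's residue polynomials. Marangell and Rim\'anyi found them for $k\le 7$ and all $\ell$. We prove two laws that hold for all $k$ and $\ell$, with no restriction on the corank. First, every coefficient of the normalized residue polynomial is a polynomial function of $k$. Second, these functions obey a reciprocity law, which expresses the formula for $-k$ points through the formula for $k$ points. Thus each coefficient is determined, for all $k$ at once, by finitely many multiple point formulas. The proofs use linkage inside zero-dimensional complete intersections, and are not affected by moduli of singularities. The first law extends to any multisingularity to which $k$ immersive points are added.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

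Consider a sufficiently generic map $f:M^m\to N^{m+\ell}$ of smooth complex varieties, with $\ell>0$. The points of $N$ with $k$ preimages form a locus of codimension $k\ell$. By theorems of Kazarian \cite{Ka} and Ohmoto \cite{Oh}, its class is a universal expression in the push-forwards of certain polynomials in the Chern classes $c_i$ of $f^*TN-TM$, one for each multiplicity. These are the residue polynomials $R_{A_0^k}$. Put $d_i=c_{\ell+i}$ and $\rho_k=(-1)^{k-1}R_{A_0^k}/(k-1)!$. Then $\rho_1=1$, and the double, triple and quadruple point formulas \cite{Ro1,Ro2,MR} say that for every $\ell$
\begin{align*}
\rho_2&=d_0,\\
\rho_3&=d_0^2+d_{-1}d_1+2d_{-2}d_2+4d_{-3}d_3+\ldots,\\
\rho_4&=d_0^3+3d_{-1}d_0d_1+7d_{-2}d_0d_2+2d_{-1}^2d_2+d_{-2}d_1^2+\ldots.
\end{align*}
The basic problem of multiple point theory is to understand how this sequence continues.

For special maps the answer is classical. For immersions only the term $d_0^{k-1}$ survives, which is Herbert's formula \cite{He}. Maps of corank one were treated by Kleiman \cite{Kl} and Kazarian \cite{KaM}. For arbitrary maps, Marangell and Rim\'anyi \cite{MR} identified $\rho_k$, for $k\le7$, with the Thom series of the Morin singularity $A_{k-1}$, calculated in \cite{BS1}. Their proof runs through a list of singularities, and stops where moduli enter the list. They conjectured the identification for every $k$, and a proof was announced in \cite{BS2}. We use neither the conjecture nor that preprint. The residue formula proposed there contains, for each $k$, a polynomial $Q_{k-1}$ that is not known in general, so it does not describe the dependence on $k$.

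This dependence is our subject. The first main result, Theorem~\ref{main}, is that \emph{every coefficient of $\rho_k$ is a polynomial in $k$}, with an explicit bound on the degree. For instance, for all $k\ge1$ the coefficient of $d_{-1}^4d_2^2\,d_0^{k-7}$, which maps of corank one do not determine, is
\[
\binom{k-1}{6}\frac{3k^2+35k+84}{28}.
\]
It follows that $\rho_k$ makes sense for negative $k$. The second main result, Theorem~\ref{reciprocity}, is a \emph{reciprocity law} expressing $\rho_{-k}$ through $\rho_k$. So the formulas for different multiplicities are tied together by infinitely many relations. The polynomial above, for example, will be calculated from the double point formula alone.

The method has three steps.
\begin{enumerate}
\item[(i)] We write multiple point classes as integrals over the smoothable component of the Hilbert scheme of points. This viewpoint is taken from \cite{Re,BS2,Oh}.
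\item[(ii)] We regard the $\ell$ extra directions of the target as parameters in the integrand. The formulas for all $\ell$ then become one statement about \emph{equidimensional} germs.
\item[(iii)] The fiber of a finite equidimensional germ is a complete intersection, of length $\mu$ say. It has no subscheme of length greater than $\mu$, and this gives polynomiality. Its subschemes of lengths $k$ and $\mu-k$ correspond by linkage \cite{PS}, and this gives reciprocity.
\end{enumerate}
Testing universal formulas on germs with symmetry is Rim\'anyi's interpolation method \cite{Ri}. Here a fixed finite set of germs determines a given coefficient for all $k$, and no classification is needed. Step (iii) has relatives in low dimension. Vanishing integrals were used to determine Segre series of surfaces in \cite{Vo,MOP}, rationality of descendent series of surfaces is proved in \cite{JOP}, and duality on Gorenstein curves gives a symmetry $q\leftrightarrow q^{-1}$ in \cite{PT}.

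In Section~\ref{coefficients} we calculate some coefficients for all $k$, and in Section~\ref{other} we treat other multisingularities.

Our results fall short of a closed formula for the whole series $\rho_k$. They reduce each coefficient to a finite calculation, whose size grows with the coefficient. Also, our degree bound is sharp in low orders, but we do not know the true degrees in general.

\section{Multisingularities and test germs}

Cohomology is taken with rational coefficients. We identify a character of a torus with its first Chern class, and write $e(\cdot)$ for the equivariant Euler class. For stable maps and finite determinacy we refer to \cite{MN}.

\subsection{Residue polynomials}
By a \emph{singularity} we mean an isomorphism class of finite dimensional local $\C$-algebras. We write $A_i$ for $\C[x]/(x^{i+1})$. A singularity \emph{occurs for $\ell$} if for some $r$ it has a presentation with $r$ generators and $r+\ell$ relations. A \emph{multisingularity} $\eta$ is a finite multiset of singularities. Let $Q_\eta$ be the product of its members, and $|\eta|=\dim Q_\eta$. Let $\#\Aut(\eta)$ be the product of the factorials of the multiplicities in $\eta$. We attach a variable to each singularity, and write $t^\eta$ for the monomial corresponding to $\eta$. The variable of $A_0$ is called $q$.

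Let $f:M^m\to N^{m+\ell}$ be a finite map of smooth quasi-projective varieties. It is \emph{stable} if its multigerm over each point of $N$ is stable. Let $\bar n_\eta(f)\in H^*(N)$ be the class of the closure of the set of points whose fiber is isomorphic to $\Spec Q_\eta$. This set has codimension $|\eta|\ell+b(\eta)$, where $b$ is independent of $\ell$ and additive in $\eta$, and $b(A_0)=0$.

\begin{theorem}[{Kazarian \cite{Ka}, Ohmoto \cite{Oh}; see \cite[\S4]{KR} for this form}]\label{KO}
Let $\ell\ge1$. For the nonempty multisingularities $\eta$ occurring for $\ell$ there are homogeneous polynomials $R_\eta(\ell)\in\Q[c_1,c_2,\ldots]$, of degree $(|\eta|-1)\ell+b(\eta)$, such that
\[
1+\sum_\eta \bar n_\eta(f)\,t^\eta=\exp\Big(\sum_\eta f_!\big(R_\eta(\ell)\big)\frac{t^\eta}{\#\Aut(\eta)}\Big)
\]
for every stable map $f$ of relative dimension $\ell$. Here $c_i=c_i(f^*TN-TM)$.
\end{theorem}

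The theorem also holds in torus equivariant cohomology, as one sees by applying it to finite approximations of the Borel construction.

\subsection{Test germs}

\begin{definition}
Let a torus $T$ act on $V=\C^m$ with nonzero weights $\alpha_i$, and on $W=\C^m$ with weights $\beta_i$. A \emph{test germ} is an equivariant polynomial map $g:V\to W$ which vanishes at the origin only. Its \emph{length} is the length of the scheme $g^{-1}(0)$. This equals $\mu=e(W)/e(V)$. Its Chern classes $\gamma_i$ are defined by
\begin{equation}\label{gamma}
\gamma(z)=1+\gamma_1z+\gamma_2z^2+\ldots=\prod_{i=1}^m\frac{1+\beta_iz}{1+\alpha_iz}.
\end{equation}
\end{definition}

Put $\delta(a)=2a$ for $0\le a\le8$, and $\delta(a)=(1+\sqrt a)^{\sqrt a}$ for $a\ge9$. The ratio $\delta(a)/a$ is nondecreasing and at least $2$. Hence
\begin{equation}\label{super}
\delta(a)+\delta(a')\le\delta(a+a'),\qquad \delta(a)\ge a.
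\end{equation}

\begin{lemma}\label{detect}
Let $p\in\Q[\gamma_1,\gamma_2,\ldots]$ be homogeneous of degree $a\ge1$, where $\deg\gamma_i=i$. Then $p=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $p$ vanishes on all test germs of length at most $(1+\sqrt a)^{\sqrt a}$.
\item[(b)] $a\le8$, and $p$ vanishes on all test germs of length at most $a+1$.
\end{enumerate}
In particular, test germs of length at most $\delta(a)$ always suffice.
\end{lemma}

\begin{proof}
(a) Let $m=\lfloor\sqrt a\rfloor$. Consider the germs $(x_1^{n_1},\ldots,x_m^{n_m})$ with $n_i\ge1$ and $\sum(n_i-1)\le a$. For them the $\alpha_i$ are independent variables and $\beta_i=n_i\alpha_i$. Their lengths satisfy
\[
n_1\cdots n_m\le(1+a/m)^m\le(1+\sqrt a)^{\sqrt a}.
\]
The value of $p$ is a polynomial of total degree at most $a$ in $n_1,\ldots,n_m$. It vanishes on the lattice points of a simplex of side $a$, hence identically. So $p$ vanishes under (\ref{gamma}) for independent $\alpha_i$ and $\beta_i$. The kernel of this substitution is spanned by the Schur polynomials whose diagrams contain a square of side $m+1$ \cite{BR}. Since $a<(m+1)^2$, we get $p=0$.

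(b) The equidimensional singularities of codimension at most $8$ are listed in \cite{Ri}:
\[
\begin{array}{l|cccc}
\text{ideal}&(x^{i+1})&(xy,\,x^i+y^j)&(x^2,y^3)&(x^2+y^3,\,xy^2)\\ \hline
\text{codimension}&i&i+j&7&8\\
\text{length}&i+1&i+j&6&7
\end{array}
\]
Each is represented by a test germ for a maximal torus of its symmetry group (for $i=j=2$ take $(x^2,y^2)$). The interpolation theorem states that for $a\le8$, evaluation at those of codimension at most $a$ is injective in degree $a$; see \cite{Ri}, and \cite[Thm.~3.2]{MR} with the paragraph after it. All of these have length at most $a+1$.
\end{proof}

Part (b) is the only place where we use a classification. It serves to sharpen the bounds in low degrees.

\section{Residue polynomials as integrals}

\subsection{Integration on Hilbert schemes}
Let $T$ act on $V=\C^m$ with nonzero weights $\alpha_i$. Let $\cA$ be the tautological bundle on $\Hilb^n(V)$, with fiber $H^0(\cO_Z)$ at $Z$. The subschemes isomorphic to $\Spec Q_\eta$ form an irreducible (or empty) set, being parametrized by an open subset of $Q_\eta^m$. Let $\Xi_\eta\subset\Hilb^{|\eta|}(V)$ be its closure. Thus $H_k=\Xi_{A_0^k}$ is the smoothable component.

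If a $T$-variety $\Xi$ has a proper equivariant map $\pi$ to a representation $U$ without zero weights, put
\[
\int_\Xi\omega=\frac{\pi_*(\omega\cap[\Xi])}{e(U)}.
\]
This does not depend on $\pi$: compare two choices with their product. It is compatible with proper push-forward, and with restriction to subtori on which the weights of $U$ remain nonzero. For $\Xi_\eta$ we can take the map recording the characteristic polynomials of the $m$ coordinate functions acting on $\cO_Z$. The weights of its target are positive multiples of the $\alpha_i$.

\begin{proposition}\label{integral}
Let $\ell\ge1$, and let $W$ be a representation of dimension $m+\ell$. With $c=c(W)/c(V)$, and summing over the $\eta$ that occur for $\ell$,
\begin{equation}\label{exp}
1+\sum_\eta t^\eta\int_{\Xi_\eta}e(\cA\otimes W)=\exp\Big(\frac{e(W)}{e(V)}\sum_\eta R_\eta(\ell)\frac{t^\eta}{\#\Aut(\eta)}\Big).
\end{equation}
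\end{proposition}

\begin{proof}
Fix $\eta$, put $s=|\eta|\ell+b(\eta)$, and let $D$ be large in terms of $m,\ell,\eta$. We may take the $\alpha_i$ to be independent variables. On both sides the coefficient of $t^\eta$ is a polynomial in the weights $\beta_j$ of $W$. So it is enough to compare them when $\beta_i=n_i\alpha_i$ for $i\le m$, with integers $n_i>D$, and the other $\ell$ weights are further independent variables.

Let $g=(x_1^{n_1},\ldots,x_m^{n_m},0,\ldots,0):V\to W$. Let $U$ be the space of polynomial maps $V\to W$ of degree at most $D$. It has no zero weight. Consider the projection
\[
f:X=\{(v,u)\in V\times U: g(v)+u(v)=0\}\to U.
\]
It is finite because $n_i>D$. Solving for the constant term of $u$ identifies $X$ with the representation $V\oplus U/W$. Hence $f$ has relative dimension $\ell$ and total Chern class $c(W)/c(V)$, and $f_!$ is multiplication by $e(W)/e(V)$.

We claim that $f$ is stable over the complement of a closed invariant set of codimension greater than $s$. The fibers with more than $s$ distinct points occur in codimension at least $(s+1)\ell$. Non-finite germs have infinite codimension. So there is a $\nu$, independent of $D$, such that outside codimension greater than $s$ the ideal of a germ $(V,0)\to(W,0)$ contains the $\nu$-th power of the maximal ideal. This is a condition on the $\nu$-jet, and at each point the $\nu$-jet of $g+u$ is a surjective affine function of $u$. Therefore, outside codimension greater than $s$, the fibers $F$ of $f$ have length at most $s\binom{m+\nu}{m}$. For large $D$ the map $U\to H^0(\cO_F)\otimes W$ is then onto, and $f$ is stable along $F$ by Mather's infinitesimal criterion. This proves the claim. Removing a set of codimension greater than $s$ does not affect $H^{2s}_T(U)$. So by Theorem~\ref{KO} the coefficient of $t^\eta$ on the right of (\ref{exp}) is $\bar n_\eta(f)$.

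Now let $\cE=\{(Z,u)\in\Xi_\eta\times U:(g+u)|_Z=0\}$. Since $U\to H^0(\cO_Z)\otimes W$ is onto for all $Z$, this is an affine bundle over $\Xi_\eta$, and its class is $e(\cA\otimes W)\cap[\Xi_\eta\times U]$. It is proper over $U$ because $f$ is finite. If $Z\cong\Spec Q_\eta$, then $I_Z/I_Z^2$ can be generated by $m+\ell$ elements, since $\eta$ occurs for $\ell$. So for general $(Z,u)\in\cE$ the components of $g+u$ generate $I_Z$ near $Z$. They have no other common zero, because $\dim W>\dim V$. Thus $\cE$ maps birationally onto the closure of the $\eta$-locus of $f$, and $\bar n_\eta(f)=\int_{\Xi_\eta}e(\cA\otimes W)$.
\end{proof}

\subsection{Residue series}
The next statement is the analogue for multisingularities of the Thom series of Feh\'er and Rim\'anyi, and we follow their lowering argument \cite{FR}.

\begin{proposition}\label{series}
For each nonempty $\eta$ there is a formal series $\Rs_\eta$ in variables $d_i$, $i\in\Z$, which gives $R_\eta(\ell)$ under $d_i=c_{\ell+i}$ for every $\ell\ge1$ for which $\eta$ occurs. (Here $c_0=1$ and $c_{<0}=0$.) Each of its terms has $|\eta|-1$ factors, whose indices add up to $b(\eta)$.
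\end{proposition}

\begin{proof}
In (\ref{exp}) add a line of weight $y$ to $W$. The coefficient of any $t^\zeta$ on the left becomes a polynomial in $y$ of degree at most $|\zeta|$, and its $y^{|\zeta|}$-coefficient is the old value. This property passes to the logarithm. So $R_\eta(\ell+1)$, evaluated at $c\cdot(1+y)$, has degree at most $|\eta|-1$ in $y$, and its $y^{|\eta|-1}$-coefficient is $R_\eta(\ell)$. Taking $m$ large, we may regard the $c_i$ as independent.

The substitution $c_i\mapsto c_i+yc_{i-1}$ turns $c_{i_1}\cdots c_{i_w}$, with all $i_j\ge1$, into a polynomial with leading term $y^wc_{i_1-1}\cdots c_{i_w-1}$. Distinct monomials have distinct leading terms. Hence the monomials of $R_\eta(\ell+1)$ have at most $|\eta|-1$ factors. Pad them with factors $c_0$ to exactly this number. Then $R_\eta(\ell)$ is obtained by lowering every index by one, which is the assertion.
\end{proof}

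\begin{definition}
We put $\rho_k=(-1)^{k-1}\Rs_{A_0^k}/(k-1)!$. The \emph{order} of a monomial in the $d_i$ is the sum of the absolute values of its negative indices.
\end{definition}

Apart from powers of $d_0$, there are only finitely many monomials with given order and given sum of indices.

\subsection{Reduction to equidimensional germs}
Take two series with independent coefficients,
\[
\gamma(z)=1+\gamma_1z+\gamma_2z^2+\ldots,\qquad\Phi(x)=1+\phi_1x+\phi_2x^2+\ldots.
\]
We give $\phi_i$ the \emph{$\phi$-degree} $i$, and complete all rings with respect to $\phi$-degree. For a series $S$ in the $d_i$ with a fixed sum of indices, let $S[\gamma,\Phi]$ be the result of the substitution
\[
\sum_{i\in\Z}d_iz^i=\gamma(z)\,\Phi(1/z).
\]
A monomial of order $a$ goes into $\phi$-degrees at least $a$, so this is well defined. The part of $\Rs_\eta[\gamma,\Phi]$ of $\phi$-degree $a$ is homogeneous of degree $a+b(\eta)$ in the $\gamma_i$.

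No information is lost by this substitution. Set $d_0=1$, expand $\log\sum d_iz^i=\sum\lambda_iz^i$, and put
\begin{equation}\label{WH}
\Delta=e^{\lambda_0},\qquad\gamma(z)=\exp\sum_{i>0}\lambda_iz^i,\qquad\Phi(x)=\exp\sum_{i>0}\lambda_{-i}x^i.
\end{equation}
Each $\lambda_i$ is a series with sum of indices $i$. All terms of $\lambda_0$ have order at least $1$, and all terms of $\phi_i$ have order at least $i$. We have $\sum d_iz^i=\Delta\,\gamma(z)\Phi(1/z)$, so by homogeneity
\begin{equation}\label{back}
\Rs_\eta\big|_{d_0=1}=\Delta^{|\eta|-1}\,\Rs_\eta[\gamma,\Phi].
\end{equation}

For a bundle with Chern roots $x_i$ write $\Phi(\cA)=\prod\Phi(x_i)$.

\begin{proposition}\label{master}
Let $\dim W=\dim V$, let $\mu=e(W)/e(V)$, and let $\gamma$ be given by (\ref{gamma}). Then, summing over all nonempty multisingularities,
\[
1+\sum_\eta t^\eta\int_{\Xi_\eta}e(\cA\otimes W)\,\Phi(\cA)=\exp\Big(\mu\sum_\eta\Rs_\eta[\gamma,\Phi]\frac{t^\eta}{\#\Aut(\eta)}\Big).
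\]
\end{proposition}

\begin{proof}
Add to $W$ lines of weights $y_1,\ldots,y_\ell$, and call the sum $W'$. Put $Y=\prod y_j$ and $\Phi(x)=\prod(1+x/y_j)$. On $\Xi_\eta$ we have
\[
e(\cA\otimes W')=Y^{|\eta|}e(\cA\otimes W)\Phi(\cA).
\]
Moreover $e(W')/e(V)=Y\mu$, and the classes $c=c(W')/c(V)$ satisfy $\sum c_{\ell+i}z^i=Y\gamma(z)\Phi(1/z)$. Replacing $t^\eta$ by $Y^{-|\eta|}t^\eta$ in (\ref{exp}) gives the statement for this $\Phi$, and for those $\eta$ that occur for $\ell$. Since $\phi_1,\ldots,\phi_\ell$ are algebraically independent and $\ell$ is arbitrary, the statement follows.
\end{proof}

For multiple points we abbreviate $P_k=\rho_k[\gamma,\Phi]$. Then the proposition reads
\begin{equation}\label{Z}
\cZ(q,\Phi):=\sum_{k\ge0}q^k\int_{H_k}e(\cA\otimes W)\,\Phi(\cA)=\exp\Big(\mu\sum_{k\ge1}(-1)^{k-1}P_k\frac{q^k}{k}\Big).
\end{equation}

\section{The general $k$-tuple point formula}\label{general}

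We can now state the main results.

\begin{theorem}[Polynomiality]\label{main}
Let $\mm$ be a monomial of order $a$ in the variables $d_i$, $i\ne0$, with $n$ factors whose indices add up to $0$. There is a polynomial $p_\mm$ of degree at most $\delta(a)$ such that for every $k\ge1$ the coefficient of $\mm\,d_0^{k-1-n}$ in $\rho_k$ is $p_\mm(k)$. For $k\le n$ this means that $p_\mm(k)=0$.
\end{theorem}

We use these polynomials to define $\rho_k=\sum_\mm p_\mm(k)\,\mm\,d_0^{k-1-n}$ for all $k\in\Z$. The substitution $[\gamma,\Phi]$ still makes sense, because it sends $d_0$ to the invertible series $1+\gamma_1\phi_1+\gamma_2\phi_2+\ldots$.

\begin{theorem}[Reciprocity]\label{reciprocity}
We have $\rho_0[\gamma,\Phi]=1$, and for every $k\ge1$
\[
\rho_{-k}[\gamma,\Phi]=\Phi(-\gamma_1)^{-k}\,\rho_k[\gamma,\Phi^\vee],\qquad\text{where}\quad\Phi^\vee(x)=\frac{\Phi(-\gamma_1)}{\Phi(-\gamma_1-x)}.
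\]
\end{theorem}

The proofs are given in Sections \ref{proof1} and \ref{proof2}. They rest on two properties of the series (\ref{Z}) for a test germ.

\subsection{Subschemes of a complete intersection}
Fix a test germ $g:V\to W$ of length $\mu$. Let $F=g^{-1}(0)$ and $\cA_F=H^0(\cO_F)$.

\begin{lemma}\label{stop}
If $|\eta|>\mu$, then $\int_{\Xi_\eta}e(\cA\otimes W)\Phi(\cA)=0$. In particular $\cZ(q,\Phi)$ is a polynomial in $q$ of degree at most $\mu$.
\end{lemma}

\begin{proof}
The map $g$ defines an invariant section of $\cA\otimes W$, which vanishes at $Z$ exactly when $Z\subset F$. For $|\eta|>\mu$ it has no zero, so the Euler class vanishes.
\end{proof}

For the germ $g(x)=x$ the lemma gives $\cZ=1+q$. Hence
\begin{equation}\label{trivial}
\rho_k[1,\Phi]=1\qquad\text{for all }k\ge1.
\end{equation}

\begin{proposition}\label{link}
For a test germ,
\[
\cZ(q,\Phi)=q^\mu\,\Phi(\cA_F)\;\cZ\Big(\frac1{q\,\Phi(-\gamma_1)},\ \Phi^\vee\Big).
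\]
\end{proposition}

\begin{proof}
For $0\le k\le\mu$ the section defined by $g$ localizes $e(\cA\otimes W)\cap[H_k]$ to an equivariant class $\theta_k$ on the projective scheme $\Hilb^k(F)$. We will show that linkage takes $\theta_k$ to $\theta_{\mu-k}$. To do so we describe $\theta_k$ by deforming $F$.

Let $U$ be the space of polynomial maps $V\to W$ of degree at most $D$, where $D\ge\max(\mu,\deg g)$. Let $\cB\subset\Hilb^\mu(V)\times U$ be the scheme of pairs $(F',h)$ such that $F'$ is an open and closed subscheme of $h^{-1}(0)$. The family $h^{-1}(0)$ is flat over $U$ at the isolated points of its fibers, and an open and closed subscheme extends uniquely to any infinitesimal deformation. Hence $\cB\to U$ is \'etale. Let $\cF\to\cB$ be the universal family. The point $o=(F,g)$ of $\cB$ is fixed by $T$.

The scheme $\cE_k=\{(Z,h)\in H_k\times U:h|_Z=0\}$ is a vector bundle over $H_k$, and its class is the localized Euler class of $\cA\otimes W$. It is integral. It dominates $U$, because a general $h$ has at least $k$ simple zeros. Let $\cH_k$ be the open and closed part of $\cE_k\times_U\cB$ where $Z\subset F'$. It is \'etale over $\cE_k$, so it is reduced and each of its components dominates $U$. Therefore
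\begin{equation}\label{closure}
\cH_k=\overline{\{(Z,F',h):F'\text{ is reduced}\}}\ \subset\ \Hilb^k(\cF/\cB).
\end{equation}
Since $g^{-1}(0)=F$, the fiber of $\cH_k$ over $o$ is the whole fiber of $\cE_k$ over $g$. So the refined Gysin restriction of $[\cH_k]$ to $o$ equals that of $[\cE_k]$ to $g$, which is $\theta_k$.

The family $\cF$ is a relative complete intersection. By adjunction, the dual of its bundle of algebras $\cA_\cF$ is isomorphic, as an equivariant module, to $\cA_\cF\otimes\det V^*\otimes\det W$. The last two factors form a line of weight $\gamma_1$. Dualizing a quotient algebra $\cA_\cF\to\cA_Z$ of rank $k$ therefore gives an ideal, and an exact sequence of bundles
\begin{equation}\label{exact}
0\to\cA_Z^*\otimes\C_{-\gamma_1}\to\cA_\cF\to\cA_{Z'}\to0 .
\end{equation}
The assignment $Z\mapsto Z'$ is an involution. It defines an equivariant isomorphism $\Hilb^k(\cF/\cB)\cong\Hilb^{\mu-k}(\cF/\cB)$. When $F'$ is reduced it takes a subset to its complement. By (\ref{closure}) it takes $\cH_k$ to $\cH_{\mu-k}$, and hence $\theta_k$ to $\theta_{\mu-k}$.

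Finally, if $x_i$ are the Chern roots of $\cA_Z$, then (\ref{exact}) gives
\[
\Phi(\cA_{Z'})=\frac{\Phi(\cA_F)}{\prod_i\Phi(-\gamma_1-x_i)}=\Phi(\cA_F)\,\Phi(-\gamma_1)^{-k}\,\Phi^\vee(\cA_Z)
\]
on $\Hilb^k(F)$. Integrate against $\theta_k$, multiply by $q^{\mu-k}$, and sum over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof1}
Let $P_k^{(a)}$ be the part of $P_k$ of $\phi$-degree $a$. It is homogeneous of degree $a$ in the $\gamma_i$. Put
\[
L_a=\sum_{k\ge1}(-1)^{k-1}P_k^{(a)}\frac{q^k}{k},\qquad u=\frac{q}{1+q}.
\]
By (\ref{trivial}) we have $L_0=\log(1+q)$. We claim that for $a\ge1$ the series $L_a$ is a polynomial in $u$ of degree at most $\delta(a)$.

Assume this for smaller values of $a$, and evaluate at a test germ of length $\mu\le\delta(a)$. Equation (\ref{Z}) becomes
\[
\frac{\cZ(q,\Phi)}{(1+q)^\mu}=\exp\big(\mu(L_1+L_2+\ldots)\big).
\]
Since $q^j/(1+q)^\mu=u^j(1-u)^{\mu-j}$, Lemma~\ref{stop} shows that the left side is a polynomial in $u$ of degree at most $\mu$. On the right, the part of $\phi$-degree $a$ is $\mu L_a$ plus a combination of products $L_{a_1}\cdots L_{a_r}$ with $r\ge2$ and $\sum a_i=a$. By induction and (\ref{super}) these products have degree at most $\delta(a)$ in $u$.

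Now write $L_a=\sum_{j\ge1}L_{a,j}u^j$ with universal coefficients $L_{a,j}$. We have shown that for $j>\delta(a)$ the coefficient $L_{a,j}$ vanishes on all test germs of length at most $\delta(a)$. By Lemma~\ref{detect} it is zero, which proves the claim.

From $u^j=\sum_{k\ge1}(-1)^{k-j}\binom{k-1}{j-1}q^k$ we obtain
\begin{equation}\label{binomial}
P_k^{(a)}=\sum_{1\le j\le\delta(a)}(-1)^{j-1}\,j\binom kj\,L_{a,j}\qquad(a\ge1,\ k\ge1).
\end{equation}
This is a polynomial in $k$ of degree at most $\delta(a)$, and $P_k^{(0)}=1$. By (\ref{back}),
\[
\rho_k\big|_{d_0=1}=\sum_{j,a'\ge0}\frac{(k-1)^j\lambda_0^j}{j!}\,P_k^{(a')},
\]
with $\gamma$ and $\Phi$ as in (\ref{WH}). Only the terms with $j+a'\le a$ contribute to a monomial of order $a$. Their degrees in $k$ are at most $j+\delta(a')\le\delta(a)$. \qed

\subsection{Proof of Theorem \ref{reciprocity}}\label{proof2}
Use (\ref{binomial}) to define $P_k$ for all $k\in\Z$. In each $\phi$-degree both $P_k$ and $\rho_k[\gamma,\Phi]$ are polynomials in $k$, and they agree for $k\ge1$. So they agree for all $k$. In particular (\ref{binomial}) gives $\rho_0[\gamma,\Phi]=1$.

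Consider
\[
G(q,\Phi)=\sum_{k\ge1}(-1)^{k-1}P_k\,q^k.
\]
For a polynomial $p$, the series $\sum_{k\ge1}p(k)w^k$ is a rational function, and its expansion at $w=\infty$ is $-\sum_{k\ge0}p(-k)w^{-k}$. So $G$ is rational in each $\phi$-degree, and its expansion at $q=\infty$ is
\begin{equation}\label{infinity}
\sum_{k\ge0}(-1)^kP_{-k}\,q^{-k}.
\end{equation}
For a test germ, (\ref{Z}) says that $\mu G=q\,\partial_q\cZ/\cZ$. The logarithmic derivative of Proposition~\ref{link} shows that the expansion of $G$ at $q=\infty$ is also
\[
1-G\Big(\frac1{q\,\Phi(-\gamma_1)},\Phi^\vee\Big)=1+\sum_{k\ge1}(-1)^k\,\Phi(-\gamma_1)^{-k}\rho_k[\gamma,\Phi^\vee]\,q^{-k}.
\]
Comparing with (\ref{infinity}), we see that the asserted identity holds on every test germ. In $\phi$-degree $a$ both of its sides are homogeneous of degree $a$ in the $\gamma_i$, and for $a=0$ both are $1$. Lemma~\ref{detect} completes the proof. \qed

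\begin{remark}
The claim in Section~\ref{proof1} is also a statement about tautological integrals in any dimension. For arbitrary weights $\alpha_i$ and $\beta_i$, the part of $(1+q)^{-\mu}\cZ(q,\Phi)$ of $\phi$-degree $a$ is a rational function of $q$. Its only pole is at $q=-1$, and has order at most $\delta(a)$, independently of $m$.
\end{remark}

\subsection{What the quadruple point formula determines}
In low orders the argument needs very little input.

\begin{theorem}\label{doubling}
For $j\le4$, the series $\rho_1,\ldots,\rho_j$ determine the coefficients of order at most $2j$ in $\rho_k$ for all $k$, by linear algebra on the germs of Lemma~\ref{detect}(b).
\end{theorem}

\begin{proof}
Take a test germ of length $\mu\le2j+1$. By (\ref{Z}) the given series determine the coefficients of $q^0,\ldots,q^j$ in $\cZ$. Proposition~\ref{link} and Lemma~\ref{stop} supply all the others. Taking the logarithm gives the value of every $P_k$ on the germ. By Lemma~\ref{detect}(b) these values determine $P_k^{(a)}$ for $a\le2j$. Now apply (\ref{back}).
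\end{proof}

For $\ell=1$ and $k\ge2$ all terms of $R_{A_0^k}$ have order at most $k-2$. So the general quadruple point formula of \cite{MR}, together with the lower ones, determines the complete formulas of relative dimension one for up to ten points.

\section{Some coefficients for all $k$}\label{coefficients}

We start with the terms having a single positive index. They are seen by maps of corank one, so the following formula is implicit in \cite{Kl,KaM}. It shows that the degree $2a$ in Theorem~\ref{main} is attained.

\begin{proposition}\label{linear}
Set $d_0=1$ and $\Psi(x)=1+d_{-1}x+d_{-2}x^2+\ldots$. The sum of the terms of $\rho_k$ with exactly one factor of positive index is
\[
\sum_{a\ge1}d_a\cdot[x^a]\ k\sum_{n=2}^k\frac{\Psi(2x)\Psi(3x)\cdots\Psi((n-1)x)}{n(n-1)}.
\]
In particular $p_\mm$ has degree exactly $2a$ for $\mm=d_{-1}^ad_a$.
\end{proposition}

\begin{proof}
For $m=1$ the space $H_n$ is a representation with weights $\alpha,\ldots,n\alpha$, and $\cA$ has weights $0,-\alpha,\ldots,-(n-1)\alpha$. Hence
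\[
\cZ=\sum_{n\ge0}\binom\mu n\Pi_n(-\alpha)\,q^n,\qquad\text{where}\quad\Pi_n(x)=\prod_{i=1}^{n-1}\Phi(ix).
\]
Put $\mu=1+\varepsilon$ with $\varepsilon^2=0$. Then $\binom\mu n=(-1)^n\varepsilon/(n(n-1))$ for $n\ge2$, and (\ref{Z}) gives
\[
P_k=1-\varepsilon k\sum_{n=2}^k\frac{\Pi_n(-\alpha)-1}{n(n-1)}.
\]
Here the coefficients of $\log\gamma$ are $\lambda_i=-\varepsilon(-\alpha)^i$. Define $\pi_i$ by
\[
\sum_{i\ge0}\pi_ix^i=k\sum_{n=2}^k\frac{\Pi_n(x)}{n(n-1)},
\]
so that $\pi_0=k-1$. We conclude that $P_k\equiv1+\sum_{i\ge1}\pi_i\lambda_i$ modulo products of two of the $\lambda_i$ with $i>0$.

Now work modulo products of two variables $d_i$ of positive index. Then (\ref{back}) gives $\rho_k\equiv1+\sum_{i\ge0}\pi_i\lambda_i$, where $\lambda_i\equiv\sum_{a\ge1}d_a[x^{a-i}]\Psi(x)^{-1}$, and in $\pi_i$ we may replace $\Phi$ by $\Psi$. This is the stated formula.

The coefficient of $d_{-1}^ad_a$ is thus $k\sum_{n=2}^ke_a(2,\ldots,n-1)/(n(n-1))$, where $e_a$ is the elementary symmetric polynomial. It grows like a positive multiple of $k^{2a}$.
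\end{proof}

For $k=3$ the proposition gives the whole triple point formula. For $k=4$ it gives the terms $(2^a+3^{a-1})d_{-a}d_0d_a$ and $\frac13\sum_{i,j\ge1}2^i3^jd_{-i}d_{-j}d_{i+j}$ of \cite{MR}.

\begin{example}
Let $\mm=d_{-1}^4d_2^2$. The class $d_2^2-d_1d_3$ vanishes for maps of corank one, so these do not determine $p_\mm$. By Theorem~\ref{main} this polynomial has degree at most $8$ and vanishes at $k=1,\ldots,6$. Reciprocity supplies three more values.

Set $d_0=1$, and set all variables other than $d_{-1},d_0,d_2$ to zero. In (\ref{WH}) we then have $\Phi=1+\phi_1x$ and $\gamma=1+\gamma_1z+\gamma_2z^2$, with $\gamma_1=-\gamma_2\phi_1$. Put $w=\gamma_2\phi_1^2$ and $\xi=d_{-1}^2d_2$. Then
\[
\Delta=\frac1{1-w},\qquad\Phi(-\gamma_1)=1+w,\qquad\xi=\frac{w}{(1-w)^3},
\]
so $w=\xi-3\xi^2+\ldots$. Theorem~\ref{reciprocity}, with $\rho_1=1$ and $\rho_2=d_0$, gives
\begin{align*}
\rho_0&=1-w=1-\xi+3\xi^2+\ldots,\\
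\rho_{-1}&=\frac{(1-w)^2}{1+w}=1-3\xi+13\xi^2+\ldots,\\
\rho_{-2}&=\frac{(1-w)^3(1+2w)}{(1+w)^4}=1-5\xi+26\xi^2+\ldots.
\end{align*}
Hence $p_\mm$ takes the values $3,13,26$ at $k=0,-1,-2$, and
\[
p_\mm(k)=\binom{k-1}{6}\frac{3k^2+35k+84}{28}.
\]
Its values at $k=7,8,9$ are $17,139,642$. These are the coefficients of $c_1^{k-7}c_3^2$ in the Thom polynomials of the equidimensional singularities $A_6,A_7,A_8$ \cite{Ri}. For $k=7$ the agreement is required by \cite{MR}.
\end{example}

\begin{example}
In the same way, with $d_0=1$, the general $k$-tuple point formula up to order two is
\begin{align*}
\rho_k=1&+\binom{k-1}2d_{-1}d_1+\frac{k+3}{3}\binom{k-1}2d_{-2}d_2+\frac{k+4}{4}\binom{k-1}3d_{-1}^2d_2\\
&+\binom{k-1}3d_{-2}d_1^2+2\binom{k-1}4d_{-1}^2d_1^2+\ldots.
\end{align*}
\end{example}

\section{Other multisingularity formulas}\label{other}

Polynomiality persists when the $k$ immersive points are accompanied by fixed singular points.

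\begin{theorem}
Let $\eta$ be a nonempty multisingularity not containing $A_0$. Then each coefficient of the series
\[
\frac{(-1)^k}{k!}\,\Rs_{\eta A_0^k}\Big|_{d_0=1}
\]
is a polynomial function of $k\ge0$.
\end{theorem}

\begin{proof}
Fix a test germ of length $\mu$. For a nonempty $\zeta$ not containing $A_0$, put
\[
\cZ_\zeta=\sum_{k\ge0}q^k\int_{\Xi_{\zeta A_0^k}}e(\cA\otimes W)\Phi(\cA).
\]
By Lemma~\ref{stop} this is a polynomial in $q$ of degree less than $\mu$. By Proposition~\ref{master},
\begin{equation}\label{mixed}
\frac{\mu}{\#\Aut(\eta)}\sum_{k\ge0}\Rs_{\eta A_0^k}[\gamma,\Phi]\frac{q^k}{k!}=[t^\eta]\log\Big(1+\sum_\zeta t^\zeta\frac{\cZ_\zeta}{\cZ}\Big).
\end{equation}
In each $\phi$-degree, $(1+q)^\mu/\cZ$ is a polynomial in $(1+q)^{-1}$, and $\cZ_\zeta/(1+q)^\mu$ is such a polynomial without constant term. So in each $\phi$-degree the right side of (\ref{mixed}) is a finite combination of the series
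\[
(1+q)^{-j}=\sum_{k\ge0}(-1)^k\binom{k+j-1}{j-1}q^k,\qquad j\ge1.
\]
Hence, on each test germ, the part of $(-1)^k\Rs_{\eta A_0^k}[\gamma,\Phi]/k!$ of $\phi$-degree $a$ is a polynomial in $k$. Its degree in the $\gamma_i$ is $a+b(\eta)$, independently of $k$. By the proof of Lemma~\ref{detect}, finitely many test germs detect polynomials of this degree. So this part is itself a polynomial in $k$. Formula (\ref{back}) finishes the proof as in Section~\ref{proof1}.
\end{proof}

\begin{example}
Let $\eta=III_{2,2}$, with algebra $\C[x,y]/(x,y)^2$. Here $b(\eta)=4$, and $\Rs_\eta=d_2^2-d_1d_3$ by the Giambelli--Thom--Porteous formula. The terms of order zero are detected by the germs $x^{i+1}$, $i\le4$, and $(x^2,y^2)$. On the former, $\cZ_\eta=0$. On the latter, $\cZ_\eta$ is constant in $q$. Indeed, a complete intersection does not deform to a scheme with a component of type $\eta$, so $F\notin\Xi_{\eta A_0}$. Thus in $\phi$-degree zero (\ref{mixed}) is a constant times $(1+q)^{-4}$, and for all $k\ge0$
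\[
\frac{(-1)^k}{k!}\Rs_{III_{2,2}A_0^k}=\binom{k+3}{3}(d_2^2-d_1d_3)\,d_0^k+\text{terms of positive order}.
\]
For $k=1$ this agrees with \cite[Thm.~7.1]{MR}.
\end{example}

\end{document}
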